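\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T_D}
\newcommand{\one}{\mathbf 1}
\newcommand{\BPr}{\mathbb P^{\mathrm{br}}_{o,m}}
\newcommand{\BEx}{\mathbb E^{\mathrm{br}}_{o,m}}
\newcommand{\NB}{\mathsf B}
\newcommand{\MM}{\mathsf M}
\newcommand{\CC}{\mathcal C_m}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\tr}{tr}
\title{Distance and range transitions for random walk bridges\\on all Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

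\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Benjamini proved that on vertex-transitive Ramanujan graphs of logarithmic
girth, the maximum distance and the range of a random walk bridge change
abruptly in a bounded window of bridge lengths. We remove the girth and
transitivity hypotheses. On any $D$-regular graph with $N$ vertices whose
nontrivial eigenvalues exceed the Ramanujan bound by $o(1/\log N)$, the
two-term return estimate, the critical center and the two-point range law hold
at all but $o(N)$ roots, and hence at every root of a transitive graph. The
tolerance $o(1/\log N)$ is best possible. Exceptional roots can occur, but the
distance transition has a bounded window at every root. We also determine the
maximum distance in both phases: it passes from a rescaled maximum of the
Brownian excursion to $(1+o(1))\log_{D-1}N$. The main tool is a new bound on
the number of cycles, of all lengths up to $\log_{D-1}N$, in terms of the
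spectrum.
\end{abstract}

\section{Introduction}

A closed walk on a finite regular graph lifts to a walk on the regular tree,
and the lift may or may not be closed. For a bridge of length $m$ on a
Ramanujan graph with $N$ vertices, closed lifts carry a weight of order
$m^{-3/2}\rho^m$, where $\rho$ is the spectral radius of the tree, while
equilibrium suggests a weight of order $1/N$ for open lifts.
Benjamini~\cite{B} confirmed this picture for vertex-transitive graphs of
logarithmic girth. He deduced that the maximum distance reached by the bridge
jumps from order $\sqrt{\log N}$ to order $\log N$ when $m$ changes by $O(1)$,
and that the normalized range switches between two constants in the same window.

We show that the spectrum alone forces this transition. Neither girth nor
symmetry is needed, and the Ramanujan bound may be exceeded by $o(1/\log N)$,
though not by $\epsilon/\log N$. Thus the results cover all Ramanujan graphs
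and, by~\cite{HMY}, random regular graphs. We also describe the two phases. A
bridge with closed lift is a faithful copy of a tree bridge. A bridge with open
lift consists of two halves, each indistinguishable from an unconditioned walk.
It climbs at constant speed to distance $\log_{D-1}N$, stays there, and
descends.

The difficulty is that short cycles offer a third way to return: the walk can
stay near the root and still have an open lift. Cycles of lengths up to order
$\sqrt{\log N}$ contribute, and all of them must be controlled at once. We prove
that in every Ramanujan graph the number $c_\ell$ of rooted, cyclically
nonbacktracking closed walks of length $\ell$ per vertex satisfies
\[
 \sum_{\ell\le\log_{D-1}N}c_\ell\,(D-1)^{-\ell/2}\le\frac{C}{\log^2N}.
\]
At a typical root, the third way then has relative weight $O(1/\log N)$.

The closest earlier work is~\cite{B}, from which we take the splitting by
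lifts, the critical center, and the approximation of the range by local
indicators. Ab\'ert, Glasner and Vir\'ag~\cite{AGV} first showed that Ramanujan
graphs have few short cycles; see also Lyons and Peres~\cite{LyP}. The bound
in~\cite{AGV} on the density of $\ell$-cycles has the form
$C^\ell\log\log N/\log N$, which is small only for $\ell=O(\log\log N)$.
Lubetzky and Peres~\cite{LP} found the typical distance in Ramanujan graphs and
located the $L^2$ mixing time to within $O(\log\log N)$. Our return estimate
locates that time to within $O(1)$ from almost every vertex. The estimates
below for the unconditioned walk follow the nonbacktracking method of
\cite{LS,LP,NS}. The limit laws for tree bridges are due to Bougerol and
Jeulin~\cite{BJ} and to Benjamini, Izkovsky and Kesten~\cite{BIK}.

\section{Setup and statements}

Fix $D\ge3$. Let $G=G_N$ be a connected simple $D$-regular graph on $N$
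vertices, with graph distance $d$ and simple random walk matrix $P$. Put
\[
 q=D-1,\qquad \rho=\frac{2\sqrt q}{D},\qquad \gamma=-\log\rho,\qquad
 L=\log_qN,\qquad s_N=\frac{a_N}N,
\]
where $a_N=2$ if $G$ is bipartite and $a_N=1$ otherwise. Let $\lambda_N$ be the
largest modulus of an eigenvalue of $P$ different from $\pm1$, and let
\[
 \delta=\delta_N=\min\{y\ge1/L:\ \lambda_N\le\rho\cosh y\}.
\]
The graph is Ramanujan if $\lambda_N\le\rho$, and then $\delta=1/L$. Our
hypothesis, as $N\to\infty$, is one of
\begin{align}
 \lambda_N&\le\rho+o(1/\log N),&&\text{equivalently }\delta^2L\to0,
 \label{eq:H}\\
 \lambda_N&\le\rho+O(1/\log N),&&\text{equivalently }\delta^2L=O(1).
 \label{eq:Hweak}
\end{align}
We fix an arbitrary $B>\gamma^{-1}\log q$. Unless a range of values is
specified, $m=m_N$ is even, $m\to\infty$ and $m\le BL$. Constants $c,C>0$ may
depend on $D$, $B$ and a bound for $\delta^2L$.

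Under $\PP_o$, let $X$ be simple random walk from $o$, with first return time
$\tau^+$. Set $u_o(m)=P^m(o,o)$, $f_o(m)=\PP_o(\tau^+=m)$ and
$\BPr=\PP_o(\,\cdot\mid X_m=o)$. The observables are
\[
 H_m=\max_{j\le m}d(o,X_j),\qquad W_m=\frac1m|\{X_0,\ldots,X_{m-1}\}|.
\]
Let $\tX$ be the lift of $X$ to the regular tree $\TT$, and let $|\cdot|$ denote
tree distance from $\tX_0$. The event that the lift closes is
$\CC=\{|\tX_m|=0\}$, and $t_m=\PP_o(\CC)$ is the tree return probability.
As in~\cite{B}, put
\[
 \alpha=\frac{D-2}{2(D-1)},\qquad \beta=\frac{D-2}{D-1},\qquad
 b_D=\frac{2^{3/2}D(D-1)}{\sqrt\pi(D-2)^2},\qquad
 \theta_N=\frac{t_m}{s_N+t_m},
\]
\[
 m_N^*=\frac{\log N-\frac32\log\log N+\log(b_D\gamma^{3/2}/a_N)}{\gamma}.
\]
Since $t_m\sim b_Dm^{-3/2}\rho^m$,
\begin{equation}\label{eq:odds}
 m-m_N^*\to x\in[-\infty,\infty]\quad\Longrightarrow\quad
 \frac{t_m}{s_N}\to e^{-\gamma x},\qquad \theta_N\to\frac1{1+e^{\gamma x}}.
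\end{equation}

Without transitivity, each root has a center of its own. Let $\Pi$ be the
orthogonal projection onto the eigenvectors of $P$ with eigenvalue $\pm1$. For
real $r>0$, put
\[
 M_o(r)=\bigl(|P|^r(I-\Pi)\bigr)(o,o),\qquad |P|=(P^2)^{1/2}.
\]
At even times $M_o(m)=u_o(m)-s_N$. For large $N$ we have
$M_o(2)=1/D-s_N>s_N$, and $M_o$ decreases strictly to zero. Let $m_N^*(o)$ be
the solution of $M_o(r)=s_N$. The distance transition takes place around this
time, whatever the root.

\begin{theorem}\label{thm:height}
Assume \eqref{eq:Hweak}. For a large enough constant $C_0$, put
\[
 h_N=C_0\sqrt{L\log L},\qquad \xi_N=C_0(\log L+\delta L).
\]
The following hold for every sequence of roots $o=o_N$.
\begin{enumerate}
\item We have
\[
 \BPr(H_m\le h_N)=1-\frac{s_N}{u_o(m)}+o(1),\qquad
 \BPr(|H_m-L|\le\xi_N)=\frac{s_N}{u_o(m)}+o(1).
\]
\item If $m-m_N^*(o)\to x\in[-\infty,\infty]$, the first of these probabilities
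tends to $1/(1+e^{\gamma x})$.
\item We have $m_N^*-o(1)\le m_N^*(o)\le\gamma^{-1}\log N+O(1)$.
\end{enumerate}
\end{theorem}

Here $\xi_N=O(\sqrt{\log N})$. On a Ramanujan graph, the height in the upper
phase is $\log_{D-1}N+O(\log\log N)$.

We say that a statement holds at \emph{almost every root} if there are sets
$\Omega_N$ of $(1-o(1))N$ vertices such that it holds for every sequence
$o_N\in\Omega_N$. When the statement involves a sequence $m_N$, the sets may
depend on it. On vertex-transitive graphs, ``almost every'' means ``every''.
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}.
\begin{enumerate}
\item With the maximum taken over even $m$,
\begin{equation}\label{eq:twoterm}
 \frac1N\sum_o\ \max_{2\le m\le BL}
 \left|\frac{u_o(m)-s_N}{t_m}-1\right|\le C\delta^2L .
\end{equation}
The right side is $O(1/\log N)$ for Ramanujan graphs. At almost every root,
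$u_o(m)=s_N+(1+o(1))t_m$ uniformly in these $m$, and $m_N^*(o)=m_N^*+o(1)$.
\item At almost every root, $\BPr(\CC)=\theta_N+o(1)$ and, for each fixed $k$,
\[
 \BEx W_m^k=\theta_N\alpha^k+(1-\theta_N)\beta^k+o(1).
\]
If $\theta_N\to\theta$, then $(H_m/L,W_m)$ converges in law to a vector equal
to $(0,\alpha)$ with probability $\theta$ and to $(1,\beta)$ with probability
$1-\theta$. Moreover,
\[
 \BPr(H_m\le y\sqrt m)\longrightarrow\theta\,\PP(\max\mathbf e\le y)
 \qquad(y>0),
\]
where $\mathbf e$ is the standard Brownian excursion.
\item At almost every root, $f_o(m)=(1+o(1))(\beta^2s_N+\alpha^2t_m)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the main theorem of~\cite{B} (Theorem~2 there), and
they sharpen its height theorem from orders of magnitude to limit laws. Part (3)
extends the first-return estimate of~\cite{B} in and below the critical window.
Above the window, the error term in~\cite{B} is finer than ours.

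The mixture in part (2) comes from a description of the path in each phase.
Let $\sigma=(D-2)/D$ be the speed of the walk on $\TT$.

\begin{theorem}\label{thm:phases}
Assume \eqref{eq:H}. The following hold at almost every root.
\begin{enumerate}
\item Under $\BPr(\,\cdot\mid\CC)$, with probability tending to one, the
covering map is injective on $\{\tX_0,\ldots,\tX_m\}$ and $d(o,X_j)=|\tX_j|$ for
all $j$. Consequently $W_m\to\alpha$ in probability, and
$(m^{-1/2}d(o,X_{\lfloor mt\rfloor}))_{0\le t\le1}\Rightarrow\mathbf e$.
\item Suppose $m\ge m_N^*-O(1)$. Under $\BPr(\,\cdot\mid\CC^c)$, each of
$(X_j)_{j\le m/2}$ and $(X_{m-j})_{j\le m/2}$ is within $o(1)$ in total
variation of simple random walk from $o$. Moreover $W_m\to\beta$ in
probability, and
\[
 L^{-1/2}\max_{j\le m}\bigl|d(o,X_j)-\min\{\sigma j,\ L,\ \sigma(m-j)\}\bigr|
\]
is bounded in probability.
\end{enumerate}
\end{theorem}

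The role of the girth is taken over by the next estimate. A \emph{cycle} of
length $\ell\ge1$ means a nonbacktracking walk $(y_0,\ldots,y_\ell)$ with
$y_\ell=y_0$ and $y_1\ne y_{\ell-1}$. Cycles are rooted and oriented, and may
repeat vertices. Let $c_\ell$ be their number divided by $N$.

\begin{theorem}\label{thm:cycles}
There is a constant $C_D$ such that every finite connected simple $D$-regular
graph satisfies
\[
 \sum_{1\le\ell\le L}c_\ell\,q^{-\ell/2}e^{-10\delta\ell}\le C_D\,\delta^2 .
\]
\end{theorem}

Finally, the exceptional roots in Theorem~\ref{thm:main} cannot be removed, and
its spectral hypothesis cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $D\ge3$.
\begin{enumerate}
\item There are Ramanujan graphs $G_N$ and roots $o_N$ with
$\liminf\,(m_N^*(o_N)-m_N^*)>0$.
\item For every $\epsilon>0$ there is a sequence of graphs with
$\lambda_N\le\rho+\epsilon/\log N$ and
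$\liminf\,\min_o(m_N^*(o)-m_N^*)>0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:height}, the weight of the lower phase at these roots stays
away from $\theta_N$ whenever $m=m_N^*+O(1)$.

We first express $u_o(m)-s_N-t_m$, up to a negligible error, as a positive
combination of nonbacktracking loop counts. Theorem~\ref{thm:cycles} bounds its
average over the root. Once the total weight of open lifts is known, a
one-sided comparison with the unconditioned walk identifies their law, and the
distance, range and first-return statements follow.

\section{Tree returns and the nonbacktracking expansion}

Given $\CC$, the lift is a simple random walk bridge on $\TT$, and
$\BPr(\CC)=t_m/u_o(m)$. We use the following known facts about the tree.

\begin{lemma}\label{lem:tree}
Simple random walk on $\TT$ never returns to its start with probability
$\beta$. As $m\to\infty$ through even integers, $t_m\sim b_Dm^{-3/2}\rho^m$,
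and the tree bridge of length $m$ has these properties.
\begin{enumerate}
\item Its first return is at time $m$ with probability tending to $\alpha^2$.
\item The process $(m^{-1/2}|\tX_{\lfloor mt\rfloor}|)_{0\le t\le1}$ converges
in law to $\mathbf e$.
\item The number of vertices it visits, divided by $m$, tends to $\alpha$ in
probability.
\end{enumerate}
\end{lemma}

The first assertions and (1) are classical, and are proved in
\cite[Lemma~5]{B}. Statement (2) is from~\cite{BJ}, and (3) is from~\cite{BIK}.

Let $A_k(x,y)$ count nonbacktracking walks of length $k$ from $x$ to $y$. Its
row sums are $\kappa_0=1$ and $\kappa_k=Dq^{k-1}$ for $k\ge1$. In particular, a
ball of radius $r$ has at most $3q^r$ vertices. Let $T_k$ and $U_k$ be the
Chebyshev polynomials of the first and second kinds. On every $D$-regular graph
one has the standard identity \cite[\S1.4]{DSV}
\begin{equation}\label{eq:cheb}
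 \sum_{0\le i\le k/2}A_{k-2i}=q^{k/2}U_k(P/\rho).
\end{equation}
On $[-\cosh\delta,\cosh\delta]$ we have $|T_k|\le e^{k\delta}$ and
$|U_k|\le(k+1)e^{k\delta}$. Subtracting two instances of \eqref{eq:cheb} gives
\begin{equation}\label{eq:norm}
 \|A_k(I-\Pi)\|\le2(k+1)q^{k/2}e^{k\delta}.
\end{equation}
The measure $\pi_k=(P^k\Pi)(o,\cdot)$ is uniform on $1/s_N$ vertices and depends
on $k$ only through its parity. Since $(A_k\Pi)(o,\cdot)=\kappa_k\pi_k$, we get
\begin{equation}\label{eq:apriori}
 A_k(o,o)\le C_D(k+1)q^{k/2}e^{k\delta}\qquad(k\le2L).
\end{equation}

Let $p_r(k)$ be the probability that the tree walk is, at time $r$, at a
specified vertex at distance $k$ from its start. Then $t_m=p_m(0)$, and
projection to $G$ gives $P^r=\sum_kp_r(k)A_k$.

\begin{lemma}\label{lem:kernel}
For $r\ge1$ and $k\ge0$,
\[
 p_r(k)\le C\rho^rr^{-3/2}(k+1)q^{-k/2}e^{-k^2/(8r)}.
\]
If $k\le\sqrt r$ and $r-k$ is even, then
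$p_r(k)\ge c\rho^rr^{-3/2}(k+1)q^{-k/2}$.
\end{lemma}

\begin{proof}
The recurrence $2xU_j=U_{j+1}+U_{j-1}$ and the ballot formula give
\[
 x^r=\sum_jw_{r,j}U_j(x),\qquad
 w_{r,j}=2^{-r}\frac{j+1}{r+1}\binom{r+1}{(r-j)/2},
\]
where $0\le j\le r$ and $r-j$ is even. Applying \eqref{eq:cheb} on the tree, we
obtain $p_r(k)=\rho^r\sum_{j\ge k}w_{r,j}q^{-j/2}$ for even $r-k$. The usual
binomial estimates give $w_{r,j}\le C(j+1)r^{-3/2}e^{-j^2/(8r)}$, and also
$w_{r,j}\ge c(j+1)r^{-3/2}$ for $j\le\sqrt r$. Sum over $j\ge k$ for the upper
bound, and keep the term $j=k$ for the lower bound.
\end{proof}

The next lemma says that $u_o(m)-s_N$ is essentially the probability of
returning with a lift that ends within distance $L$.

\begin{lemma}\label{lem:truncate}
Assume \eqref{eq:Hweak}. Uniformly in $o$ and in even $2\le m\le BL$,
\begin{equation}\label{eq:truncate}
\begin{split}
 M_o(m)&=\PP_o(X_m=o,\ |\tX_m|\le L)+O(N^{-c}t_m)\\
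       &=t_m+\sum_{1\le k\le L}p_m(k)A_k(o,o)+O(N^{-c}t_m).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $M_o(m)=\sum_kp_m(k)(A_k(I-\Pi))(o,o)$. By Lemma~\ref{lem:kernel},
dropping $\Pi$ from the terms with $k\le L$ changes the sum by at most
\[
 \sum_{k\le L}p_m(k)\kappa_ks_N\le CLN^{-1/2}t_m.
\]
For $k>L$ we have $k^2/(8m)\ge k/(8B)$. By \eqref{eq:norm}, these terms have
total absolute value at most $Ct_m\sum_{k>L}k^2e^{k\delta-k/(8B)}$. This is
$O(N^{-c}t_m)$ because $\delta\to0$.
\end{proof}

\section{Counting cycles}

A nonbacktracking walk can reverse its direction only by going around a cycle.
We estimate the weight of the walks that turn a given directed edge into its
reverse. The spectral bound makes this weight $O(\delta)$ for most edges. On the
other hand, the walk can look for a cycle at any of about $1/\delta$ distances,
and each distance contributes a constant multiple of the sum in
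Theorem~\ref{thm:cycles}. That sum is therefore $O(\delta^2)$.

In this section constants depend only on $D$. Put
\[
 z=q^{-1/2}e^{-10\delta},\qquad J=\Bigl\lfloor\frac1{40\delta}\Bigr\rfloor\le\frac L{40},
 \qquad \varepsilon(K)=\sum_{1\le\ell\le K}c_\ell z^\ell .
\]
By \eqref{eq:apriori}, for every vertex $x$,
\begin{equation}\label{eq:crude}
 \sum_{1\le\ell\le2L}z^\ell A_\ell(x,x)\le C\delta^{-2},
 \qquad\text{and so}\qquad \varepsilon(2L)\le C\delta^{-2}.
\end{equation}
This proves Theorem~\ref{thm:cycles} when $\delta$ is bounded below. We may thus
assume that $\delta$ is smaller than a suitable constant. Then $J$ and
$L\ge1/\delta$ are large.

Write $\bar e$ for the reverse of a directed edge $e$. Let $\NB(e,f)=1$ if $f$
starts where $e$ ends and $f\ne\bar e$, and let $\NB(e,f)=0$ otherwise. All row
and column sums of $\NB$ equal $q$, and $\tr\NB^\ell=Nc_\ell$. For a function $v$
on directed edges, define functions on vertices by
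\[
 v_k(x)=q^{-k/2}\sum_{y\sim x}(\NB^kv)(x,y).
\]
Then $(\NB^{k+1}v)(x,y)=q^{k/2}v_k(y)-(\NB^kv)(y,x)$. Summing over $x\sim y$
gives $\sum_{x\sim y}(\NB^{k+1}v)(x,y)=q^{1+k/2}v_k(y)$. Summing instead over
$y\sim x$, and using the last identity with $k-1$ in place of $k$, gives
$v_{k+1}+v_{k-1}=2(P/\rho)v_k$ for $k\ge1$. Hence, for $k\ge2$,
\begin{equation}\label{eq:wave}
 v_{2k}+v_0=2T_k(P/\rho)v_k,\qquad
 v_k=U_{k-1}(P/\rho)v_1-U_{k-2}(P/\rho)v_0 .
\end{equation}

We first bound the growth of nonbacktracking walks inside a ball. A bound of
this type for small subgraphs of expanders was proved, by a different argument,
by Hsieh, McKenzie, Mohanty and Paredes~\cite{HMMP}.

\begin{lemma}\label{lem:ball}
Let $S$ be a ball of radius $3L/4$ in $G$, and let $\NB_S$ be the restriction of
$\NB$ to directed edges with both ends in $S$. The spectral radius $\mu$ of
$\NB_S$ is less than $1/z$.
\end{lemma}

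\begin{proof}
We may assume $\mu>0$. Let $v\ge0$ be a Perron eigenvector of $\NB_S$, extended
by zero, so that $\NB v\ge\mu v$. Take $k=\lfloor L/8\rfloor$. Then $v_k$ is
nonnegative and nonzero, and $v_{2k}\ge(\mu/\sqrt q)^kv_k$. The support of $v_k$
lies in a ball of radius $3L/4+k$. The entries of $\Pi$ are at most $2/N$, so
\[
 \langle\Pi v_k,v_k\rangle\le\frac2N\|v_k\|_1^2\le6q^kN^{-1/4}\|v_k\|_2^2 .
\]
Since $1/\rho=\cosh(\frac12\log q)$, we have $|T_k(\pm1/\rho)|\le q^{k/2}$.
Using \eqref{eq:wave} and $v_0\ge0$,
\[
 (\mu/\sqrt q)^k\|v_k\|_2^2\le2\langle T_k(P/\rho)v_k,v_k\rangle
 \le\bigl(2e^{k\delta}+12N^{-1/16}\bigr)\|v_k\|_2^2\le3e^{k\delta}\|v_k\|_2^2 .
\]
For large $L$ we have $(\log3)/k<9/L\le9\delta$. Thus $\mu<\sqrt q\,e^{10\delta}$.
\end{proof}

A \emph{path} with $n$ steps is a sequence of directed edges $f_0,\ldots,f_n$
with $\NB(f_{i-1},f_i)=1$ for $1\le i\le n$. Its weight is $z^n$. Let $\RR(e)$ be
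the total weight of the paths with at most $5L/4$ steps that start at $e$ and
end at their first visit to $\bar e$. We bound $\RR$ by comparison with a
positive superharmonic function, in the spirit of Sullivan's shadow
lemma~\cite{Su}.

\begin{lemma}\label{lem:reflect}
The average of $\RR(e)/(1+\RR(e))$ over directed edges is at most $4/J$.
\end{lemma}

\begin{proof}
Fix a vertex $o$, and let $S$ be the ball of radius $3L/4$ around it. By
Lemma~\ref{lem:ball} we can define
\[
 \phi=\sum_{n\ge0}z^n\NB_S^n\one=\one+z\NB_S\phi,\qquad
 \Phi(x)=1+z\sum_{y\sim x,\ y\in S}\phi(x,y).
\]
For adjacent $w,x\in S$,
\begin{equation}\label{eq:Phi}
 \Phi(x)=\phi(w,x)+z\phi(x,w)=z\Phi(w)+(1-z^2)\phi(w,x).
\end{equation}
The first equality is the equation for $\phi$. The second follows by using the
first with $w$ and $x$ exchanged.

Let $Y_0=o,Y_1,\ldots,Y_J$ be a uniform nonbacktracking walk, and put
$e_j=(Y_{j-1},Y_j)$. Iterating \eqref{eq:Phi} and using $z^2\le1/2$ gives
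\[
 \Phi(Y_J)\ge\frac12\sum_{j=1}^Jz^{J-j}\phi(e_j).
\]
All $q$ continuations of $e_j$ lie in $S$, so
$\EE[\phi(e_{j+1})\mid e_1,\ldots,e_j]\le\phi(e_j)/(zq)$ for $j<J$. The
inequality between the arithmetic and harmonic means now yields
\begin{equation}\label{eq:amhm}
 \EE\frac{\phi(e_J)}{\Phi(Y_J)}
 \le\frac2{J^2}\sum_{j=1}^J\EE\frac{\phi(e_J)}{z^{J-j}\phi(e_j)}
 \le\frac2{J^2}\sum_{j=1}^J(z^2q)^{-(J-j)}\le\frac{2e^{20\delta J}}J\le\frac4J .
\end{equation}

A path counted by $\RR(e_J)$ traces a closed walk of length at most $5L/4+1$
from $Y_{J-1}$. It stays within distance $J+5L/8<3L/4$ of $o$, and hence in $S$.
Cutting the paths counted by $\phi(e_J)$ at their first visit to $\bar e_J$
shows that $\phi(e_J)\ge\RR(e_J)\phi(\bar e_J)$. By \eqref{eq:Phi},
\[
 \frac{\RR(e_J)}{1+\RR(e_J)}\le\frac{\phi(e_J)}{\phi(e_J)+\phi(\bar e_J)}
 \le\frac{\phi(e_J)}{\Phi(Y_J)} .
\]
The function $\RR$ does not depend on $o$, and $e_J$ is a uniform directed edge
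when $o$ is uniform. Averaging \eqref{eq:amhm} over $o$ proves the lemma.
\end{proof}

Comparing this with the reversals produced by cycles gives an inequality that
can be iterated.

\begin{lemma}\label{lem:bootstrap}
For $K\le9L/8$ we have $\varepsilon(K)\le C\delta^2\bigl(1+\varepsilon(K+L/8)\bigr)$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon(K)\ge\delta^2$. Put $K'=K+L/8\le5L/4$ and
$\GG=\sum_{0\le n\le K'}z^n\NB^n$. Cutting at the first visit to $\bar e$, and
taking a trace, we get
\begin{equation}\label{eq:green}
 \GG(e,\bar e)\le\RR(e)\,\GG(\bar e,\bar e),\qquad
 \frac1{DN}\sum_e\GG(\bar e,\bar e)=1+\frac{\varepsilon(K')}D .
\end{equation}

For a directed edge $(w,y)$, let $v(w,y)$ be the sum of $z^\ell$ over the cycles
$(y_0,\ldots,y_\ell)$ with $\ell\le K$, $y_0=y$ and $w\notin\{y_1,y_{\ell-1}\}$.
Each cycle is counted for $D-2$ edges, so $\sum_ev(e)=(D-2)N\varepsilon(K)$.
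Also $v\le C\delta^{-2}$ by \eqref{eq:crude}.

Follow a path $e=f_0,\ldots,f_j$, then a cycle counted by $v(f_j)$, and then
$\bar f_j,\ldots,\bar f_0$. The result is a path from $e$ to $\bar e$ with
$2j+\ell+1$ steps, which is at most $K'$ if $j<2J$. It determines $j$, because
exactly $j+1$ of its initial edges are retraced at its end. Hence
$\GG(e,\bar e)\ge\sum_{J\le j<2J}z^{2j+1}(\NB^jv)(e)$, and summing over the edges
that leave $x$ gives
\begin{equation}\label{eq:lollipop}
 \sum_{y\sim x}\GG\bigl((x,y),(y,x)\bigr)\ge F(x):=
 \sum_{J\le j<2J}z^{2j+1}q^{j/2}v_j(x).
\end{equation}
Since $(z^2q)^j\ge e^{-1}$ for $j<2J$, the mean of $F$ over the vertices is
\[
 \overline F=(D-2)\,\varepsilon(K)\sum_{J\le j<2J}z(z^2q)^j
 \ge cJ\varepsilon(K)\ge c'\delta .
\]
The second identity in \eqref{eq:wave} gives, for small $\delta$,
\[
 N^{-1/2}\|(I-\Pi)F\|_2\le C\delta^{-2}\sum_{j\ge J}jq^{-j/2}\le\delta^2 .
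\]
The function $\Pi F$ has mean $\overline F$. It is constant, or constant on each
side of the bipartition, so it is at least $\overline F$ on at least half of the
vertices. By Chebyshev's inequality, $F\ge\overline F/2$ on at least a quarter
of the vertices. By \eqref{eq:lollipop}, a fraction at least $1/(4D)$ of the
directed edges satisfy $\GG(e,\bar e)\ge\overline F/(2D)$.

By Lemma~\ref{lem:reflect}, \eqref{eq:green} and Markov's inequality, each of
the bounds
\[
 \frac{\RR(e)}{1+\RR(e)}\le\frac{64D}J,\qquad
 \GG(\bar e,\bar e)\le16D\bigl(1+\varepsilon(K')\bigr)
\]
fails for a fraction at most $1/(16D)$ of the directed edges. Some edge
therefore satisfies all three inequalities. Since $J$ is large, this edge has
$\RR(e)\le128D/J$, and \eqref{eq:green} gives
$cJ\varepsilon(K)\le C(1+\varepsilon(K'))/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Lemma~\ref{lem:bootstrap} and \eqref{eq:crude} give
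$\varepsilon(9L/8)\le C\delta^2(1+C\delta^{-2})\le C$. A second application of
the lemma gives $\varepsilon(L)\le C\delta^2$.
\end{proof}

\section{Returns and the critical center}

We begin with the center at an arbitrary root, under \eqref{eq:Hweak}.

\begin{proof}[Proof of Theorem~\ref{thm:height}(2) and (3)]
The function $M_o(r)$ is the $r$th moment of a measure on $[0,\lambda_N]$ of
mass at most one. Thus $M_o(r)\le\lambda_N^r$, which gives the upper bound in
(3). With H\"older's inequality we also get
\[
 M_o(r)^{y/r}\le\frac{M_o(r+y)}{M_o(r)}\le\lambda_N^y\qquad(y\ge0).
\]
By \eqref{eq:truncate}, $M_o(m)\ge(1-o(1))t_m$ at even times $m\le BL$. Since
$M_o$ is decreasing, $M_o(r)^{1/r}\to\rho$ uniformly in $o$ whenever
$r\sim\gamma^{-1}\log N$. For such $r$, and bounded $y$ of either sign, it
follows that
\begin{equation}\label{eq:shift}
 M_o(r+y)=(1+o(1))e^{-\gamma y}M_o(r).
\end{equation}
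Let $m_0$ be an even integer nearest to $m_N^*$. Combining \eqref{eq:shift} with
\eqref{eq:odds}, we obtain for bounded $y$, uniformly in $o$,
\begin{equation}\label{eq:centerratio}
 \frac{M_o(m_N^*+y)}{s_N}=(1+o(1))\,e^{-\gamma y}\,\frac{M_o(m_0)}{t_{m_0}} .
\end{equation}
The last ratio is at least $1-o(1)$, which proves the lower bound in (3).

Now apply \eqref{eq:shift} at $r=m_N^*(o)$. If $m-m_N^*(o)\to x\in\mathbb R$,
then $M_o(m)/s_N\to e^{-\gamma x}$. Monotonicity extends this to $x=\pm\infty$.
Hence $1-s_N/u_o(m)\to1/(1+e^{\gamma x})$, and (2) follows from part (1), which
is proved in the next section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A closed nonbacktracking walk of length $k\ge1$ consists of a stem of some
length $j\ge0$, a cycle of length $k-2j$, and the reversed stem. A given cycle
admits at most $q^j$ stems of length $j$. By Theorem~\ref{thm:cycles},
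\begin{equation}\label{eq:loops}
 \frac1N\sum_oA_k(o,o)\le q^{k/2}\sum_{1\le\ell\le k}c_\ell q^{-\ell/2}
 \le C\delta^2q^{k/2}e^{10\delta k}\qquad(1\le k\le L).
\end{equation}
By Lemmas~\ref{lem:kernel} and~\ref{lem:truncate}, the maximum in
\eqref{eq:twoterm} is at most
\[
 CN^{-c}+C\sum_{1\le k\le L}(k+1)q^{-k/2}e^{-k^2/(8BL)}A_k(o,o).
\]
Its average over $o$ is therefore at most
\[
 CN^{-c}+C\delta^2\sum_{k\ge1}(k+1)e^{10\delta k-k^2/(8BL)}\le C\delta^2L,
\]
because $1/L\le\delta\le C/\sqrt L$. The statements about almost every root
follow from Markov's inequality and \eqref{eq:centerratio}.
\end{proof}

\section{Maximum distance from the root}

Throughout this section we assume only \eqref{eq:Hweak}, and all estimates are
uniform in the root. We show that the walks counted in \eqref{eq:truncate} stay
low, and that walks of total weight at least $(1-o(1))s_N$ reach height about
$L$. Together they exhaust $u_o(m)$.

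\begin{lemma}\label{lem:low}
If $C_0$ is large, then $\BPr(H_m\le h_N)\ge1-s_N/u_o(m)-o(1)$.
\end{lemma}

\begin{proof}
Let $\widetilde H=\max_{j\le m}|\tX_j|\ge H_m$. By \eqref{eq:truncate} and
$t_m\le u_o(m)$, it suffices to show that
\begin{equation}\label{eq:low}
 \PP_o\bigl(X_m=o,\ |\tX_m|\le L,\ \widetilde H>h_N\bigr)=o(t_m).
\end{equation}
Suppose that $\widetilde H=h$ is attained at time $j\ge1$ at the tree vertex
$w$, and that $\tX_m=y$, where $|y|=k\le\min\{h,L\}$. Let $r$ be the distance
between $w$ and $y$. By Lemma~\ref{lem:kernel}, this has probability at most
\[
 p_j(h)p_{m-j}(r)\le Cm^2\rho^me^{-h^2/(8m)}q^{-(h+r)/2}.
\]
Fix $y$ and $0\le i\le k$. There are at most $2q^{h-i}$ choices of $w$ for which
the geodesics from the root to $w$ and to $y$ share exactly $i$ edges, and for
these $r=h+k-2i$. Thus $\sum_wq^{-(h+r)/2}\le2(k+1)q^{-k/2}$. The number of
choices of $y$ above $o$ is $A_k(o,o)\le C(k+1)q^{k/2}e^{h\delta}$, by
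\eqref{eq:apriori}. Summing over $j$, $k$ and $h$ bounds the left side of
\eqref{eq:low} by
\[
 Cm^6\rho^m\sum_{h_N<h\le m}e^{h\delta-h^2/(8BL)} .
\]
Since $\delta L=o(h_N)$, we have $h\delta\le h^2/(16BL)$ in this range for large
$N$. The bound is then at most $CL^{9-C_0^2/(16B)}t_m$.
\end{proof}

From now on put $n=m/2$. By the Markov property,
\begin{equation}\label{eq:Z}
 Z:=\PP_o\bigl(X_m=o,\ \CC^c\mid X_0,\ldots,X_n\bigr)=P^n(o,X_n)-p_n(|\tX_n|).
\end{equation}
The next lemma rests on the fact, noted in~\cite{LP}, that half the critical
length exceeds the total variation mixing time by a constant factor.

\begin{lemma}\label{lem:free}
Suppose $m\ge m_N^*-O(1)$ and $C_0$ is large. With $\PP_o$-probability tending
to one, $|\tX_n|\ge L$ and
\begin{equation}\label{eq:track}
 \bigl|d(o,X_j)-\min\{|\tX_j|,L\}\bigr|\le\xi_N\qquad\text{for all }j\le n.
\end{equation}
Moreover, $Z/s_N\to1$ in $\PP_o$-probability.
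\end{lemma}

\begin{proof}
The process $|\tX_j|-\sigma j$ is a martingale with bounded increments plus
$2/D$ times the number of earlier visits of $\tX$ to its start. By Doob's
inequality and transience,
\begin{equation}\label{eq:speed}
 \EE_o\max_{j\le n}\bigl||\tX_j|-\sigma j\bigr|\le C\sqrt L .
\end{equation}
As a function of real $D\ge2$, the quantity $\sigma\log q-2\gamma$ vanishes at
$D=2$ and has derivative $2D^{-2}\log(D-1)$. It is therefore positive for
$D\ge3$. Since $n\ge(1-o(1))(2\gamma)^{-1}\log N$, there is $\eta>0$ such that
$|\tX_n|\ge(1+\eta)L$ with probability tending to one.

Given $|\tX_j|=k$, the law of $X_j$ is $\nu_k=A_k(o,\cdot)/\kappa_k$. By
\eqref{eq:norm},
\begin{equation}\label{eq:nu}
 \|\nu_k-\pi_k\|_2\le\Lambda q^{-k/2}\quad(k\le BL),\qquad
 \Lambda:=2(BL+1)e^{B\delta L}=N^{o(1)}.
\end{equation}
By Cauchy--Schwarz, the ball of radius $r=\min\{k,L\}-\xi_N$ around $o$ has
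$\nu_k$-measure at most
\[
 3q^rs_N+\Lambda(3q^{r-k})^{1/2}\le C\Lambda q^{-\xi_N/2}.
\]
In the other direction $d(o,X_j)\le k$, so only $k>L+\xi_N$ needs attention.
Choose $k'\in(L+\xi_N-2,L+\xi_N]$ with the parity of $k$. The set of vertices at
distance more than $L+\xi_N$ from $o$ is $\nu_{k'}$-null, and $\pi_k=\pi_{k'}$.
Its $\nu_k$-measure is thus at most
\[
 \|\nu_k-\nu_{k'}\|_1\le2\sqrt N\Lambda q^{-k'/2}\le C\Lambda q^{-\xi_N/2}.
\]
For large $C_0$ we have $L\Lambda q^{-\xi_N/2}\to0$, and a union bound over $j$
proves \eqref{eq:track}.

Averaging over $|\tX_n|$ and using \eqref{eq:nu} gives
\[
 \|P^n(o,\cdot)-\pi_n\|_1\le2\,\PP_o\bigl(|\tX_n|<(1+\eta)L\bigr)
 +\Lambda N^{-\eta/2}=o(1).
\]
For fixed $\epsilon>0$, the set $\{y:|P^n(o,y)/s_N-1|>\epsilon\}$ therefore has
measure $o(1)$ under $\pi_n$, and hence under $P^n(o,\cdot)$. Finally,
$p_n(k)\le1/\kappa_k\le N^{-1-\eta}$ for $k\ge(1+\eta)L$. By \eqref{eq:Z},
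$Z/s_N\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}(1)]
The two events are disjoint for large $N$. Passing to subsequences, we may
assume that $m-m_N^*$ tends to $-\infty$ or is bounded below. In the first case
$s_N/u_o(m)\le s_N/t_m\to0$, and Lemma~\ref{lem:low} suffices.

In the second case, let $H'$ and $H''$ be the maxima of $d(o,X_j)$ over
$0\le j\le n$ and over $n\le j\le m$. By \eqref{eq:Z} and Lemma~\ref{lem:free},
\[
 \BPr(|H'-L|\le\xi_N)\ge\frac{\EE_o[Z;\,|H'-L|\le\xi_N]}{u_o(m)}
 \ge\frac{s_N}{u_o(m)}-o(1).
\]
This event is disjoint from $\{H_m\le h_N\}$, and by Lemma~\ref{lem:low} their
union has probability $1-o(1)$. Both lower bounds are therefore equalities up to
$o(1)$. Time reversal gives the same conclusion for $H''$, and
$H_m=\max\{H',H''\}$.
\end{proof}

\section{The two phases and the range law}

Assume \eqref{eq:H}. A quantity tends to zero at almost every root exactly when
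it tends to zero in probability at a uniformly chosen root. We may therefore
average over the root and pass to subsequences. For closed lifts, the advantage
of a uniform root is that it makes the tree bridge sample the graph evenly, an
observation used in~\cite{AGV}.

\begin{proof}[Proof of Theorem~\ref{thm:phases}(1)]
Call a nonbacktracking walk of length $k\ge2$ in $G$ \emph{ambiguous} if it is
the initial segment of a cycle of length $2k-2$, $2k-1$ or $2k$. Call a tree
vertex $y$ ambiguous if the projection of the geodesic from the root to $y$
ends with an ambiguous walk.

Choose $o$ uniformly, and then run a tree bridge from a lift of $o$. Given
$|\tX_j|=r\ge k$, the last $k$ steps of the geodesic to $\tX_j$ project to a
uniform nonbacktracking walk of length $k$ in $G$. Put
$K=\lfloor1/(2\delta)\rfloor\le L/2$. The probability that the bridge visits an
ambiguous vertex is at most
\[
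 \PP\bigl(\max_j|\tX_j|>K\bigr)
 +m\sum_{k=2}^K\frac{c_{2k-2}+c_{2k-1}+c_{2k}}{\kappa_k}.
\]
The first term tends to zero by Lemma~\ref{lem:tree}(2), since
$K/\sqrt m\to\infty$. The second is at most $Cm\delta^2=o(1)$ by
Theorem~\ref{thm:cycles}.

Suppose that no visited vertex is ambiguous. Note that all ancestors of a
visited vertex are visited. If $d(o,X_j)<|\tX_j|$, the projected geodesic to
$\tX_j$ contains a shortest subwalk that is not a geodesic of $G$. Let $k\ge2$
be its length. Its endpoints are distinct, and their distance is $k-1$ or
$k-2$. Close it up with a geodesic of $G$. Backtracking at either junction would
give a subwalk of length $k-1$ that is not a geodesic. So we obtain a cycle of
length $2k-1$ or $2k-2$, and some visited vertex is ambiguous. This
contradiction shows that $d(o,X_j)=|\tX_j|$ for all $j$.

If distinct visited vertices $y,y'$ have the same projection, it follows that
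$|y|=|y'|$. Take such a pair with $|y|$ minimal. Their parents are distinct
because $G$ is simple, and have distinct projections by minimality. Let $k\ge2$
be the distance from $y$ to the last common ancestor of $y$ and $y'$. The two
geodesics from that ancestor project to the two halves of a cycle of length
$2k$. Thus $y$ is ambiguous, again a contradiction. The limit laws now follow
from Lemma~\ref{lem:tree}.
\end{proof}

For open lifts, suppose $m\ge m_N^*-O(1)$, and define a measure on closed walks
by
\[
 \MM(E)=\frac1{Ns_N}\sum_o\PP_o(E,\ X_m=o,\ \CC^c).
\]
It gives equal weight to all closed walks of length $m$ that are not
null-homotopic. It is therefore invariant under time reversal and cyclic shifts,
and we read time modulo $m$.

\begin{lemma}\label{lem:open}
Put $\Delta_o=\EE_o|Z/s_N-1|$. Then $N^{-1}\sum_o\Delta_o\to0$. Under $\MM$, every
segment $(X_i,\ldots,X_{i+n})$ is within $o(1)$ in total variation norm of the
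stationary walk, uniformly in $i$. For every event $E$,
\begin{equation}\label{eq:quench}
 \frac1N\sum_o\BPr(E\mid\CC^c)\le(1+o(1))\,\MM(E).
\end{equation}
\end{lemma}

\begin{proof}
Since $\EE_oZ=u_o(m)-t_m$,
\[
 \Delta_o=\frac{u_o(m)-s_N-t_m}{s_N}+2\,\EE_o(1-Z/s_N)_+ .
\]
The last term tends to zero uniformly in $o$, by Lemma~\ref{lem:free} and
$Z\ge0$. The first has average $o(1)$, by \eqref{eq:twoterm} and $t_m=O(s_N)$.
By \eqref{eq:Z}, the $\MM$-distribution of $(X_0,\ldots,X_n)$ has density
$Z/s_N$ with respect to the stationary walk. This proves the assertion about
segments for $i=0$, and shift invariance gives the other $i$. Finally,
\eqref{eq:quench} holds because $\EE_oZ\ge(1-o(1))s_N$ uniformly in $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(2)]
Under $\BPr(\,\cdot\mid\CC^c)$, the first half of the bridge has density
$Z/\EE_oZ$ with respect to the walk from $o$. Its total variation distance from
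that walk is at most $\Delta_o$, which is $o(1)$ at almost every root. The
reversed second half has the same law. The distance profile now follows from
\eqref{eq:track} and \eqref{eq:speed}.

For the range, fix an integer $R\ge1$ and, following~\cite{B}, let
\[
 Q_i=\one_{\{X_i\notin\{X_{i+1},\ldots,X_{i+R}\}\}}.
\]
Let $\beta_R$ be the probability that the tree walk does not return within $R$
steps, so that $\beta_R\downarrow\beta$. By \eqref{eq:loops}, the set
\begin{equation}\label{eq:shortloop}
 S_R=\{x:\ A_k(x,x)>0\text{ for some }1\le k\le R\}
 \quad\text{has }o(N)\text{ vertices}.
\end{equation}
Consider first the stationary walk, and let $\widetilde Q_i$ be the analogue of
$Q_i$ for its lift. The $\widetilde Q_i$ have mean $\beta_R$, and
$\widetilde Q_i$ and $\widetilde Q_j$ are independent when $|i-j|\ge R$. Also
$Q_i=\widetilde Q_i$ unless $X_i\in S_R$. Hence
$n^{-1}\sum_{i=0}^{n-R}Q_i\to\beta_R$ in probability. Applying
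Lemma~\ref{lem:open} to both halves gives
\begin{equation}\label{eq:Qlln}
 \frac1m\sum_{i=0}^{m-1}Q_i\longrightarrow\beta_R\qquad\text{in $\MM$-measure}.
\end{equation}

Call $i$ \emph{late} if $X_i\in\{X_{i+R+1},\ldots,X_{i+n}\}$. Since
$P^r(x,x)\le s_N+\lambda_N^r$, Lemma~\ref{lem:open} gives
\begin{equation}\label{eq:late}
 \MM(i\text{ is late})\le\sum_{r=R+1}^n(s_N+\lambda_N^r)+o(1)\le C\rho^R+o(1).
\end{equation}

The number $mW_m$ counts the times $i<m$ at which $X_i$ is visited for the last
time before $m$. Let $R\le i<m-R$. If $i$ is such a time, then $Q_i=1$. If
$Q_i=1$ and $i$ is not such a time, let $j\in(i+R,m)$ be the time of the next
visit to $X_i$. When $j-i\le n$, the time $i$ is late. Otherwise
$R<m-j+i<n$, and $j$ is late. The map $i\mapsto j$ is injective, so
\[
 \Bigl|mW_m-\sum_{i=0}^{m-1}Q_i\Bigr|\le2R+2\,\#\{0\le i<m:\ i\text{ is late}\}.
\]
Use \eqref{eq:Qlln} and \eqref{eq:late}, and let $N\to\infty$ and then
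$R\to\infty$. We find that $W_m\to\beta$ in $\MM$-measure. By
\eqref{eq:quench}, the same holds under $\BPr(\,\cdot\mid\CC^c)$ at almost every
root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By part (1), $\BPr(\CC)=t_m/u_o(m)=\theta_N+o(1)$ at almost every root. Along a
subsequence with $m-m_N^*\to-\infty$ we have $\theta_N\to1$, and
Theorem~\ref{thm:phases}(1) gives all the assertions. Along a subsequence with
$m-m_N^*$ bounded below, both parts of Theorem~\ref{thm:phases} apply. Given
$\CC$, we have $(H_m/L,W_m)\to(0,\alpha)$ in probability and
$H_m/\sqrt m\Rightarrow\max\mathbf e$. Given $\CC^c$, we have
$(H_m/L,W_m)\to(1,\beta)$ and $H_m/\sqrt m\to\infty$ in probability. Mixing the
two cases finishes the proof, since $0\le W_m\le1$.
\end{proof}

\section{First returns}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By the injectivity in Theorem~\ref{thm:phases}(1) and by
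Lemma~\ref{lem:tree}(1),
\[
 \PP_o(\tau^+=m,\ \CC)=(\alpha^2+o(1))t_m
\]
at almost every root. If $m-m_N^*\to-\infty$, both $s_N$ and $u_o(m)-t_m$ are
$o(t_m)$ at almost every root, and we are done. So assume $m\ge m_N^*-O(1)$.

Let $E_R$ be the event that $X_i\ne X_0$ for $1\le|i|\le R$. For a two-sided
stationary walk, its probability given $X_0=o$ is $\PP_o(\tau^+>R)^2$, which
equals $\beta_R^2$ when $o\notin S_R$. Lemma~\ref{lem:open}, applied to a segment
containing the times $-R,\ldots,R$, and \eqref{eq:shortloop} give
\[
 \frac1N\sum_o\bigl|s_N^{-1}\PP_o(E_R,\ X_m=o,\ \CC^c)-\beta_R^2\bigr|
 \longrightarrow0 .
\]
The event $\{\tau^+=m\}$ is contained in $E_R$. On their difference, time $0$ is
late for the walk or for its reversal. By \eqref{eq:late}, this difference has
$\MM$-measure at most $C\rho^R+o(1)$. Letting $R\to\infty$ shows that
$\PP_o(\tau^+=m,\ \CC^c)=(\beta^2+o(1))s_N$ at almost every root.
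\end{proof}

\section{Sharpness of the hypotheses}

We prove Theorem~\ref{thm:sharp}. Recall that $m_0$ is an even integer nearest
to $m_N^*$. By \eqref{eq:truncate} and \eqref{eq:centerratio}, it suffices to
show that the roots in question satisfy
\begin{equation}\label{eq:excess}
 \sum_{1\le k\le L}p_{m_0}(k)A_k(o,o)\ge c\,t_{m_0}
\end{equation}
for some $c>0$ independent of $N$. We use three facts about a uniform simple
$D$-regular graph on a large even number of vertices. With probability about
$0.69$, all its eigenvalues except the top one satisfy the Ramanujan
bound~\cite[Corollary~1.3]{HMY}. It contains a triangle with probability tending
to $1-e^{-q^3/6}>0.7$~\cite{Bo}. It is Hamiltonian with probability tending to
one~\cite{RW}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
By the first two facts, there are arbitrarily large Ramanujan graphs containing
a triangle. A vertex $o$ of the triangle has $A_6(o,o)\ge1$, and
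$p_{m_0}(6)\ge ct_{m_0}$ by Lemma~\ref{lem:kernel}.
\end{proof}

For part (2) we use the quantitative strong convergence theorem of Chen,
Garza-Vargas, Tropp and van Handel~\cite[\S3.3]{CGTV}, in the case of degree
one. Let $Q$ be a self-adjoint polynomial of degree one in $b\ge2$ unitaries and
their adjoints, with $g\times g$ matrix coefficients. Let $K$ be the supremum of
its norm over all choices of unitaries. Let $Q_\infty$ be its value at the
generators of the free group $F_b$ in the regular representation. Let $Q_a$ be
its value at independent uniform $a\times a$ permutation matrices, restricted to
the orthogonal complement of the constants. Then, for $0<\zeta<K-\|Q_\infty\|$
and a universal constant $C$,
\begin{equation}\label{eq:strong}
 \PP\bigl(\|Q_a\|\ge\|Q_\infty\|+\zeta\bigr)
 \le C\,\frac ga\Bigl(\frac{K\log b}\zeta\Bigr)^8\log\frac{eK}\zeta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
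For large even $g$, take a nonbipartite Ramanujan graph on $g$ vertices with a
Hamilton cycle. For a small fixed $\epsilon'>0$, put
$a=\lceil\exp(\epsilon'q^{g/2})\rceil$. Form an $a$-fold cover $G$ by placing the
identity permutation on the edges of the Hamilton cycle, and independent
uniform permutations on the other $b=g(D-2)/2$ edges. The graph $G$ is simple,
has $N=ga$ vertices, and $\log N\sim\epsilon'q^{g/2}$. Its vertex set is
partitioned into copies of the Hamilton cycle, which we call rings.

The adjacency matrix of $G$ is a polynomial $Q$ as above, with $K=D$. Its
spectrum consists of the spectra of the base graph and of $Q_a$. The operator
$Q_\infty$ is the adjacency operator of an infinite graph made of rings of
length $g$, which becomes a tree when the rings are contracted.

Root this infinite graph, and let the \emph{entry} of a ring be its vertex
nearest to the root. Put
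\[
 \omega=q^{-1/2},\qquad \psi(i)=\frac{\omega^i+\omega^{g-i}}{1+\omega^g}
 \quad(0\le i\le g).
\]
Define a positive function $\Psi$, equal to one at the root, as follows. It is
multiplied by $\omega$ along each non-ring edge directed away from the root. At
the $i$th vertex of a ring, counted from the entry, it is $\psi(i)$ times its
value at the entry. At a vertex that is not an entry, the sum of $\Psi$ over the
neighbors, divided by $\Psi$, equals
\[
 (\omega+\omega^{-1})+(q-1)\omega=2\sqrt q .
\]
At an entry this ratio is at most
$\omega^{-1}+(q-2)\omega+2\psi(1)\le2\sqrt q+2\omega^{g-1}$. By the Schur test,
$\|Q_\infty\|\le2\sqrt q+2\omega^{g-1}$.

With $\zeta=q^{-g/2}$, the right side of \eqref{eq:strong} tends to zero as
$g\to\infty$. We can therefore choose the permutations so that
$\|Q_a\|\le2\sqrt q+C_Dq^{-g/2}$. Then $G$ is connected, and
$\lambda_N\le\rho+\epsilon/\log N$ if $\epsilon'$ is small enough.

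It remains to check \eqref{eq:excess} at an arbitrary vertex $o$. For $j\ge2$,
extend any nonbacktracking walk of length $j-2$ from $o$ by a ring edge and then
by a non-ring edge, without backtracking. Go once around the ring so reached,
and retrace the first $j$ steps. This shows that $A_{g+2j}(o,o)\ge q^{j-2}$.
Since $g=O(\log L)$, Lemma~\ref{lem:kernel} gives
\[
 \sum_{1\le k\le L}p_{m_0}(k)A_k(o,o)
 \ge c\,t_{m_0}q^{-g/2}\sum_{\substack{g+4\le k\le\sqrt{m_0}\\ k\text{ even}}}k
 \ge c'\,t_{m_0}\,m_0\,q^{-g/2}\ge c''\epsilon'\,t_{m_0}. \qedhere
\]
\end{proof}

\end{document}
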